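\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{A short proof of the tight upper bound on non-overlapping codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A code is non-overlapping when no proper prefix of a codeword is also a proper
suffix of a codeword. Blackburn (2026) recently showed that a $q$-ary
non-overlapping code $X$ of length $n$ satisfies
\[
|X|\leq \left(\frac{q-1}{qe}+O(n^{-1/4})\right)\frac{q^n}{n},
\]
where the leading constant is best possible. His proof passes through the
structure of maximal codes, an integer maximisation problem and an inequality
between power series. We give a short, self-contained counting proof that needs
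none of these. Apart from a negligible set, the codewords all contain a member
of a family of slightly shorter words to which Levenshtein's argument of 1970
applies. The factor $(q-1)/q$ then comes from an easy induction that bounds the
number of codewords containing a given word.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Fix integers $q\geq 2$ and $n\geq 2$, and an alphabet $F$ with $q$ letters. The
length of a word $w$ over $F$ is written $|w|$, and $w$ \emph{contains} a word
$y$ if $y$ appears as a string of consecutive letters of $w$. We call a prefix
or suffix of $w$ \emph{proper} if it is non-empty and shorter than $w$. A code
$X\subseteq F^n$ is \emph{non-overlapping} if no proper prefix of a codeword is
a proper suffix of the same or another codeword. Thus
$\{001011,001101,001111\}$ is non-overlapping, whereas
$\{00\underline{01},\underline{01}11\}$ is not.

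These codes go back to work on synchronisation by Gilbert~\cite{Gilbert60} and
Levenshtein~\cite{Levenshtein64}, and the standard large examples are theirs.
Suppose that $0\in F$ and $1\leq m\leq n-2$. Let $C$ consist of the words
$0^mcsc'$ of length $n$ in which $c$ and $c'$ are non-zero letters and $s$ does
not contain $0^m$. This code is non-overlapping, and for a suitable choice of
$m$ its cardinality is asymptotic to
\[
\frac{q-1}{qe}\,\frac{q^n}{n}
\]
along an infinite sequence of lengths $n$; see also Chee
\emph{et al}~\cite{CheeKiah13}. Here $e$ denotes the base of the natural
logarithm.

How much larger can a non-overlapping code be? Levenshtein~\cite{Levenshtein70}
gave the upper bound $(1-1/n)^{n-1}q^n/n$, whose leading constant is $1/e$.
This bound is attained when $n$ divides $q$~\cite{Blackburn15}, and
Chee~\cite{Chee26} has now determined the largest cardinality whenever $q$ is
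sufficiently large in terms of $n$. (Zakharov~\cite{Zakharov26} obtains the
constant $1/e$ in a related problem on pairs of sets of words.) For fixed $q$,
the gap between the two constants was closed only recently, when
Blackburn~\cite[Theorem~1]{Blackburn26} showed that the constant in the
construction is the right one. Our aim is a simpler proof of his theorem, which
we state with an explicit error term.

\begin{theorem}
\label{thm:main}
For all $q\geq 2$ and $n\geq 2$, every $q$-ary non-overlapping code $X$ of
length $n$ satisfies
\[
|X|\leq \left(\frac{q-1}{qe}+3n^{-1/4}\right)\frac{q^n}{n}.
\]
\end{theorem}

The proof in~\cite{Blackburn26} begins with a recursive description of maximal
codes due to Fimmel \emph{et al}~\cite{FimmelMichel19}, which it establishes by
an induction on overlaps and a confluent rewriting system. Following Stanovnik,
Mo\v skon and Mraz~\cite{StanovnikMoskon24}, it turns this description into an
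integer maximisation problem. It then extracts the factor $(q-1)/q$ by
comparing weighted sums of coefficients of two generating functions.

Our argument works directly with the codewords of an arbitrary code, and rests
on two observations. The first is that the non-overlapping property alone
limits the number of codewords containing any given shorter word
(Lemma~\ref{lem:contain}). This is where the factor $(q-1)/q$ comes from, and
it reduces the problem to finding an economical family of shorter words such
that nearly every codeword contains one of them. The second is that such a
family can be read off from the set of concatenations of suffixes of codewords.
No recursive construction is needed, and we do not need to know that any
decomposition is unique.

The other ingredients are borrowed. The idea of splitting a codeword into a
left and a right part is from~\cite{FimmelMichel19,StanovnikMoskon24}, and
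splittings of this kind are classical in the theory of bisections of free
monoids (see~\cite{Schutzenberger65} and~\cite[Chapter~5]{Lothaire}). From
Blackburn~\cite{Blackburn26} we take the cut-off at length about $n-n^{3/4}$,
and the Cauchy--Schwarz estimate for the codewords that split far from both
ends (Lemma~\ref{lem:middle}); we derive the two inequalities that feed this
estimate from mutually exclusive events rather than from generating functions.
Finally, Lemma~\ref{lem:Levenshtein} is Levenshtein's argument, applied to words
of varying lengths. Everything we use is proved below.

Section~\ref{sec:decomposing} splits each codeword in two, and shows that one
of the parts is long for all but a few codewords. Section~\ref{sec:upper}
accounts for the factors $(q-1)/q$ and $1/e$ in turn, and then proves
Theorem~\ref{thm:main}.

\section{Decomposing codewords}
\label{sec:decomposing}

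From now on, $X$ is a non-empty $q$-ary non-overlapping code of length $n$. For
a finite set $Y$ of words, we write $\mu(Y)=\sum_{y\in Y}q^{-|y|}$. So our task
is to bound $\mu(X)=|X|/q^n$.

Let $M$ be the set of all concatenations of zero or more proper suffixes of
codewords. Clearly $M$ is closed under concatenation and under taking suffixes.
No proper prefix of a codeword lies in $M$, since the first term of the
concatenation would be both a proper prefix and a proper suffix of codewords.

\begin{definition}
A non-empty word is a \emph{block} if all of its proper suffixes lie in $M$ and
none of its proper prefixes do. We write $R$ for the set of blocks that lie in
$M$, and $L$ for the set of blocks that do not.
\end{definition}

It is immediate from the definition that
\begin{equation}
\label{eqn:blocks}
\text{no proper prefix of a block is a proper suffix of a block.}
\end{equation}

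\begin{example}
Let $X$ be the binary code $C$ from the introduction, with $n\geq 2m+1$. The
non-empty words in $M$ are those that end in $1$ and do not contain $0^m$. We
find that $R=\{1,01,\ldots,0^{m-1}1\}$, and that $L$ consists of $0$ and the
words $0^mx$ where $x\in M$ begins with $1$.
\end{example}

\begin{lemma}
\label{lem:split}
Every codeword can be written as $uv$ with $u\in L$ and $v\in R$.
\end{lemma}

\begin{proof}
Deleting the first letter $c$ of a codeword $w$ leaves a non-empty word in $M$.
So we may write $w=cv_1v_2\cdots v_h$, where the $v_j$ are non-empty words in
$M$ and $h\geq 1$ is as large as possible. Put $u=cv_1\cdots v_{h-1}$ and
$v=v_h$.

The word $u$ and its proper prefixes are proper prefixes of $w$, so they lie
outside $M$. The proper suffixes of $u$ are suffixes of
$v_1\cdots v_{h-1}\in M$, so they lie in $M$. Hence $u\in L$. The word $v$ and
its suffixes lie in $M$. If a proper prefix of $v$ were in $M$, then $v$ would
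split into two non-empty words in $M$, contrary to the choice of $h$. Hence
$v\in R$.
\end{proof}

\begin{lemma}
\label{lem:middle}
Let $k$ be an integer with $1\leq k\leq n/2$. Let $Z$ be the set of words $uv$
of length $n$ with $u\in L$, $v\in R$ and $|u|,|v|\leq n-k$. Then
\[
\mu(Z)\leq\frac{1}{k\sqrt{n-k}}.
\]
\end{lemma}

\begin{proof}
Let $I=\{k,k+1,\ldots,n-k\}$, and define
\[
a_i=\mu(L\cap F^i),\qquad b_i=\mu(R\cap F^i),\qquad
\alpha=\sum_{i\in I}a_i,\qquad \beta=\sum_{i\in I}b_i.
\]
Place an independent, uniformly random letter at each integer position. For
fixed $i$, the events `a block of length $i$ begins at position $t$' with
$1\leq t\leq i$ are mutually exclusive, by~\eqref{eqn:blocks}. Each has
probability $a_i+b_i$, and so $a_i,b_i\leq 1/i$.

Now let $E_t$ be the event that a word in $L$ ends at position $t$ and a word
in $R$ begins at position $t+1$, both with lengths in $I$. At most one word in
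$L$ ends at a given position, because proper suffixes of blocks lie in $M$.
Likewise at most one word in $R$ begins at a given position, because proper
prefixes of blocks lie outside $M$. So $E_t$ has probability $\alpha\beta$. If
$E_s$ and $E_t$ both occurred with $1\leq s<t\leq k$, then positions
$s+1,\ldots,t$ would spell a proper prefix of a block and a proper suffix of a
block, contradicting~\eqref{eqn:blocks}. Hence $\alpha\beta\leq 1/k$.

For $i\in I$ we have $a_ib_{n-i}\leq 1/(i(n-i))\leq 1/(k(n-k))$. Therefore, by
the Cauchy--Schwarz inequality,
\[
\mu(Z)\leq\sum_{i\in I}a_ib_{n-i}
\leq\sum_{i\in I}\sqrt{\frac{a_ib_{n-i}}{k(n-k)}}
\leq\sqrt{\frac{\alpha\beta}{k(n-k)}}
\leq\frac{1}{k\sqrt{n-k}}.\qedhere
\]
\end{proof}

\section{The upper bound}
\label{sec:upper}

The two lemmas in this section are independent of
Section~\ref{sec:decomposing} and of each other. We bring the pieces together
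in Subsection~\ref{sub:proof}.

\subsection{The factor $(q-1)/q$}
\label{sub:contain}

The next lemma is the heart of the proof. The idea is to grow a word into a
codeword one letter at a time: there is always a side on which it must be
extended, and at the final step one letter is ruled out.

\begin{lemma}
\label{lem:contain}
A word $y$ with $1\leq |y|\leq n-1$ is contained in at most
$(q-1)q^{n-|y|-1}$ codewords.
\end{lemma}

\begin{proof}
We use downward induction on $|y|$. Since $X$ is non-overlapping, $y$ is not
both a prefix of a codeword and a suffix of a codeword. The two cases are
symmetric, so suppose that $y$ is not a suffix of any codeword. Then every
codeword that contains $y$ contains $yc$ for some $c\in F$.

When $|y|=n-1$, such a codeword is equal to $yc$. A letter that begins a
codeword cannot end one, so there are at most $q-1$ choices for $c$. When
$|y|<n-1$, each of the $q$ words $yc$ is contained in at most
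$(q-1)q^{n-|y|-2}$ codewords, by the inductive hypothesis. In both cases the
bound follows.
\end{proof}

\subsection{The factor $1/e$}
\label{sub:Levenshtein}

We need Levenshtein's bound~\cite{Levenshtein70} for non-overlapping codes of
variable length; see~\cite{Bilotta17,ShenShangguan24} for more on such codes.
As in his proof, we count the words that avoid the code. The recurrence that
arises is standard (compare~\cite{GuibasOdlyzko81}).

\begin{lemma}
\label{lem:Levenshtein}
Let $d$ be a positive integer, and let $Y$ be a finite set of words of length
greater than $d$. Suppose that no word in $Y$ contains another, and that no
proper prefix of a word in $Y$ is a proper suffix of a word in $Y$. Then
\[
\mu(Y)\leq\max_{0\leq\theta\leq 1}(1-\theta)\theta^d\leq\frac{1}{ed}.
\]
\end{lemma}

\begin{proof}
The hypotheses say that distinct occurrences of members of $Y$ within a word
never share a position. Call a word \emph{free} if it contains no member of
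$Y$, and let $f_t$ be the proportion of words of length $t$ that are free. The
sequence $f_t$ is non-increasing. It is also positive: a constant word of
length at least $2$ overlaps itself and so is not in $Y$, which means that all
constant words are free.

Consider the words of length $t$ that are not free, but become free when their
last letter is deleted. Since occurrences are disjoint, these are exactly the
words $xy$ of length $t$ with $x$ free and $y\in Y$, and this expression is
unique. So for all large $t$,
\[
f_{t-1}-f_t=\sum_{y\in Y}q^{-|y|}f_{t-|y|}\geq\mu(Y)f_{t-1-d}.
\]
In terms of the ratios $\theta_t=f_t/f_{t-1}\in(0,1]$, this reads
\[
\mu(Y)\leq(1-\theta_t)\,\theta_{t-1}\theta_{t-2}\cdots\theta_{t-d}.
\]
Put $\theta=\limsup\theta_t$. Letting $t\rightarrow\infty$ along a subsequence
on which $\theta_t\rightarrow\theta$, we obtain
$\mu(Y)\leq(1-\theta)\theta^d$. Lastly,
$(1-\theta)\theta^d\leq(1-\theta)e^{-d(1-\theta)}\leq 1/(ed)$ for all
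$\theta\in[0,1]$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}
\label{sub:proof}

Let $k$ be an integer with $1\leq k\leq n/2$. Call a block \emph{long} if its
length lies strictly between $n-k$ and $n$, and let $Y$ be the set of long
blocks that contain no other long block. By~\eqref{eqn:blocks},
Lemma~\ref{lem:Levenshtein} applies to $Y$ with $d=n-k$, and so
$\mu(Y)\leq 1/(e(n-k))$.

Write a codeword as $uv$ using Lemma~\ref{lem:split}. If neither $u$ nor $v$ is
long, the codeword lies in the set $Z$ of Lemma~\ref{lem:middle}. Otherwise it
contains a long block, and a shortest long block that it contains belongs to
$Y$. Summing the bound of Lemma~\ref{lem:contain} over $y\in Y$, we find that
\begin{equation}
\label{eqn:finite}
\mu(X)\leq\frac{q-1}{q}\,\mu(Y)+\mu(Z)
\leq\frac{q-1}{qe(n-k)}+\frac{1}{k\sqrt{n-k}}.
\end{equation}

Suppose that $n>81$, and choose $k=\lceil n^{3/4}\rceil$. Then
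$k\leq n/3+1\leq n/2$ and $k\leq 2n^{3/4}$, so
\[
\frac{n}{n-k}=1+\frac{k}{n-k}\leq 1+4n^{-1/4}
\quad\text{and}\quad
\frac{n}{k\sqrt{n-k}}\leq\sqrt{2}\,n^{-1/4}.
\]
As $4/e+\sqrt{2}<3$, the inequality~\eqref{eqn:finite} gives
$n\mu(X)\leq (q-1)/(qe)+3n^{-1/4}$, as required. When $n\leq 81$, applying
Lemma~\ref{lem:Levenshtein} to $X$ itself with $d=n-1$ gives
$n\mu(X)\leq n/(e(n-1))<1\leq 3n^{-1/4}$. This proves
Theorem~\ref{thm:main}.\qed

\medskip

We close by noting that the same argument recovers the slightly sharper form
of~\eqref{eqn:finite} found in~\cite{Blackburn26}. Let $X'\subseteq Z$ be the
set of codewords that contain no member of $Y$. Codewords are blocks, so
Lemma~\ref{lem:Levenshtein} applies to $Y\cup X'$ with $d=n-k$. The maximum in
that lemma is $d^d/(d+1)^{d+1}$, and so
\[
\mu(X)\leq\frac{q-1}{q}\,\mu(Y\cup X')+\frac{\mu(X')}{q}
\leq\frac{q-1}{q}\,\frac{d^d}{(d+1)^{d+1}}+\frac{1}{qk\sqrt{d}}.
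\]

\end{document}
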